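# The FSZ property of finite groups of Lie type in the defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be any power of a prime $p\ge5$. We prove that $\mathrm{Sp}_{2n}(q)$, $\mathrm{PSp}_{2n}(q)$ and their Sylow $p$-subgroups fail to be $FSZ_{p^j}$, for $j\ge1$, exactly when $p^j<2n$. The same holds for all classical groups, with $2n$ replaced by the Coxeter number. For the exceptional groups themselves we prove it outside four cases. In characteristics 2 and 3, all classical groups of sufficiently large rank and their Sylow $p$-subgroups are non-FSZ. In particular, non-FSZ 2-groups and 3-groups exist.

## 1. Introduction

A finite group $X$ is $FSZ_m$ if the $m$-th Frobenius–Schur indicators of all simple modules of its Drinfeld double are integers. It is FSZ if this holds for all $m$. By [IMM, Corollary 3.2], $X$ is $FSZ_m$ if and only if, for all $u,g\in X$, the number
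$$\#\{a\in X: a^m=(au)^m=g\}\tag{1}$$
is unchanged when $g$ is replaced by $g^k$ with $k$ prime to $|X|$.

### Previous results

Iovanov, Mason and Montgomery [IMM] proved that alternating groups and the groups $\mathrm{PSL}_2(q)$ are FSZ, and that every group is $FSZ_m$ for $m\in\{1,2,3,4,6\}$. They also found non-FSZ groups of order $5^6$. Schauenburg [S] gave a character-theoretic criterion and showed by computer that $G_2(5)$ and $HN$ are non-FSZ. Keilberg added $\mathrm{PSp}_6(5)$ and three more sporadic groups [K2], and constructed non-FSZ $p$-groups for all $p\ge5$ [K1].

To our knowledge, the strongest previous result for groups of Lie type is the following.

**Theorem (Keilberg [K3]).** *If $p\equiv1\pmod 4$ and $q$ is an odd power of $p$, then $\mathrm{Sp}_{p^j+1}(q)$, $\mathrm{PSp}_{p^j+1}(q)$ and their Sylow $p$-subgroups are not $FSZ_{p^j}$.*

Keilberg suggested that the restriction on the dimension is artificial and that the restrictions on the field are essential. The existence of non-FSZ 2-groups and 3-groups is recorded as open in [K2, K3].

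### New results

Throughout, $p$ is a prime, $q=p^f$ and $Q=p^j$, with $f,j\ge1$. Let $\mathbf G$ be a simple, simply connected algebraic group defined over $\mathbb F_q$, with Frobenius map $F$ and Coxeter number $h$. Put $G=\mathbf G^F$, and let $Z$ be any subgroup of $Z(\mathbf G)^F$. We call $G$ *classical* if it is one of the following.

| $G$ | $\mathrm{SL}_n(q),\ \mathrm{SU}_n(q)$ | $\mathrm{Sp}_{2n}(q),\ \mathrm{Spin}_{2n+1}(q)$ | $\mathrm{Spin}^\pm_{2n}(q)$ |
|---|---|---|---|
| $h$ | $n$ | $2n$ | $2n-2$ |

**Theorem A.** *Let $p\ge5$ and let $G$ be classical. The following are equivalent:*

1. *$G/Z$ is not $FSZ_Q$;*
2. *a Sylow $p$-subgroup of $G/Z$ is not $FSZ_Q$;*
3. *$Q<h$.*

**Theorem B.** *Let $p\ge5$ and let $G$ be of exceptional type, including ${}^3D_4$. Exclude type $E_7$ with $Q=13$ and type $E_8$ with $Q\in\{19,23,25\}$. Then $G/Z$ is not $FSZ_Q$ if and only if $Q<h$.*

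**Theorem C.** *Let $p$ be any prime and let $Q\ge5$. There is an integer $\ell_0(Q)$, independent of $q$, such that for every classical $G$ of rank at least $\ell_0(Q)$, neither $G/Z$ nor its Sylow $p$-subgroups are $FSZ_Q$. In particular, there are 2-groups that are not $FSZ_8$ and 3-groups that are not $FSZ_9$.*

Theorem A removes both of Keilberg's conditions on the field and gives the exact range of dimensions. It answers the final question of [K3] for $p\ge5$: the first three conditions listed there are each equivalent to $2n>p$, and the fourth is strictly stronger. The hypothesis $Q\ge5$ in Theorem C is necessary, by the result of [IMM] quoted above.

We do not decide the four cases excluded in Theorem B, determine the least $\ell_0(Q)$ for $p\le3$, or treat $m$ that are not powers of $p$. No computer calculation is used. Standard facts on algebraic groups can be found in [C, MT].

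## 2. Two general lemmas

For $g\in X$ put
$$R_X(g)=\{a\in X:a^Q=g\},\qquad D_X(g)=\sum_{a,b\in R_X(g)}a^{-1}b\in\mathbb Z[X].$$
The set $R_X(g)$ is a union of conjugacy classes of $C_X(g)$. The coefficient of $u$ in $D_X(g)$ is the number (1) for $m=Q$. So $X$ is $FSZ_Q$ if and only if $D_X(g)=D_X(g^k)$ for all $g$ and all $k$ prime to $|X|$. For such $k$, the map $a\mapsto a^k$ is a bijection $R_X(g)\to R_X(g^k)$.

The first lemma is a form of one direction of Schauenburg's criterion [S, Theorem 8.4].

**Lemma 1.** *Let $Z$ be a central $p'$-subgroup of $X$, let $g\in X$, and let $Z\le I\le C=C_X(g)$. Let $\theta$ be a linear character of $I$, trivial on $Z$, such that $\mathrm{Ind}_I^C\theta$ is irreducible. Put*
$$\Sigma=\sum_{a\in R_X(g)\cap I}\theta(a).$$
*If $|\Sigma|^2\notin\mathbb Q$, then $X/Z$ is not $FSZ_Q$.*

*Proof.* Put $\chi=\mathrm{Ind}_I^C\theta$. The formula for induced characters gives $\sum_{a\in R_X(g)}\chi(a)=\chi(1)\Sigma$. Let $\sigma_k$ be the Galois automorphism raising $|X|$-th roots of unity to the $k$-th power. By Schur's lemma, the sum of the elements of $R_X(g^k)$ acts in the representation affording $\chi$ as the scalar $\sigma_k(\Sigma)$. The sum of their inverses acts as the conjugate scalar. Hence $D_X(g^k)$ acts as $\sigma_k(|\Sigma|^2)$.

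The $Q$-th power map is bijective on $Z$, so $R_X(g^k)$ maps bijectively onto $R_{X/Z}(g^kZ)$. If $X/Z$ is $FSZ_Q$, all the $D_X(g^k)$ therefore have the same image in $\mathbb Z[C/Z]$. Since $Z\le\ker\chi$, every $\sigma_k$ then fixes $|\Sigma|^2$. ∎

We will obtain pairs $(I,\theta)$ by pulling back along a surjection from $C$. This preserves irreducibility of the induced character.

**Lemma 2.** *If every $p$-element of $X$ has order dividing $Q$, then $X$ is $FSZ_Q$.*

*Proof.* Suppose $R_X(g)\ne\emptyset$. Then $g$ is a $p'$-element, so $g=s^Q$ for some $s\in\langle g\rangle$. The roots of $g$ are the elements $sv$ with $v$ a $p$-element of $C_X(g)$. Thus $D_X(g)$ depends only on $C_X(g)$, which equals $C_X(g^k)$. ∎

## 3. An irrationality result for Kloosterman sums

In Sections 3–5 we assume $p\ge5$. The irreducible root systems with $h=Q+1$, and the coefficients $m_1,\dots,m_\ell$ of their highest roots, are as follows.

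| Type | Coefficients $m_i$ |
|---|---|
| $A_Q$ | $Q$ ones |
| $B_{(Q+1)/2},\ C_{(Q+1)/2}$ | one 1 and $(Q-1)/2$ twos |
| $D_{(Q+3)/2}$ | three ones and $(Q-3)/2$ twos |
| $G_2$ ($Q=5$) | 2, 3 |
| $F_4$ ($Q=11$) | 2, 2, 3, 4 |
| $E_6$ ($Q=11$) | 1, 1, 2, 2, 2, 3 |
| $E_7$ ($Q=17$) | 1, 2, 2, 2, 3, 3, 4 |
| $E_8$ ($Q=29$) | 2, 2, 3, 3, 4, 4, 5, 6 |

In each case $\sum m_i=Q$ and $\gcd(m_i)=1$. Write $\nu(c)=\prod c_i^{m_i}$. Fix a nontrivial additive character $\psi$ of $\mathbb F_q$, and for $d\in\mathbb F_q^\times$ put
$$K(d)=\sum_{c\in\mathbb F_q^\ell,\ \nu(c)=d}\psi(c_1+\dots+c_\ell).$$

**Proposition 3.** *For each row of the table and each power $q$ of $p$, there is $d\in\mathbb F_q^\times$ with $|K(d)|^2\notin\mathbb Q$.*

*Proof.* Suppose that all $|K(d)|^2$ are rational. For $n\in\mathbb F_p^\times$, the automorphism $\zeta_p\mapsto\zeta_p^n$ sends $K(d)$ to $K(n^Qd)=K(nd)$. So $|K(d)|^2$ is constant on cosets of $\mathbb F_p^\times$.

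Let $\mathfrak p$ be a prime of $\mathbb Z[\zeta_{q-1}]$ above $p$. It is unramified, with residue field $\mathbb F_q$. Let $\omega$ be the character of $\mathbb F_q^\times$ with $\omega(c)\equiv c\pmod{\mathfrak p}$. Write $[n]\in\{0,\dots,q-2\}$ for the residue of $n$ modulo $q-1$.

Let $r\not\equiv0\pmod{p-1}$. Then $\omega^{-r}$ is nontrivial on $\mathbb F_p^\times$. Expand $|K(d)|^2$ and write its second summation variable as $(c_it_i)$. This gives
$$0=\sum_d\omega^{-r}(d)|K(d)|^2=\sum_{\nu(t)=1}\ \prod_i\ \sum_{c\ne0}\omega^{-rm_i}(c)\,\psi\big(c(1-t_i)\big).$$
The innermost sum is $\phi_i(1-t_i)$ times the nonzero Gauss sum $\sum_{c\ne0}\omega^{-rm_i}(c)\psi(c)$. Here $\phi_i(v)=\omega^{rm_i}(v)$ for $v\ne0$, while $\phi_i(0)$ is $0$ if $[rm_i]\neq0$ and is $1-q$ otherwise. Therefore
$$W_r:=\sum_{\nu(t)=1}\prod_i\phi_i(1-t_i)=0.\tag{2}$$

In all cases $\phi_i(v)\equiv v^{[rm_i]}\pmod{\mathfrak p}$, with $0^0=1$. A monomial $\prod t_i^{e_i}$ has sum zero over the group $\{\nu(t)=1\}$ unless there is $k$ with $e_i\equiv km_i\pmod{q-1}$ for all $i$. In that case $k$ is unique modulo $q-1$ and the sum is $(q-1)^{\ell-1}$. Expanding (2) binomially, and using that $Q$ is odd, we get
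$$S_r:=\sum_{k=0}^{q-2}(-1)^k\prod_i\binom{[rm_i]}{[km_i]}\equiv0\pmod p.\tag{3}$$
In each type we choose $r$ to contradict (2) or (3).

First consider $r=2$. If some $m_i=1$, only $k=0,1,2$ contribute to $S_2$. The same holds if 2 and 3 both occur among the $m_i$ and $q\ge17$. Indeed, a contributing $k$ is then congruent to $k'=[3k]-[2k]$, which lies between $-4$ and $6$. As $q-1>12$, the congruence $2k'\equiv[2k]$ is an equality, so $0\le k'\le2$. In either situation, provided all $2m_i<q-1$,
$$S_2=2-\prod_i\binom{2m_i}{m_i}.\tag{4}$$
Define $\varepsilon\in\{\pm1\}$ by $\varepsilon\equiv6^{(Q-1)/2}\pmod p$.

*Types $B$ and $C$.* If $f$ is even and $\varepsilon=-1$, then (4) gives $S_2\equiv2-2\varepsilon=4\not\equiv0$. Otherwise take $r=(q-1)/2+e$, with $e$ as in the table below.

In each case $r$ is even, $r<q-1$, $[2r]=2e$, and $r\equiv e-\tfrac12\pmod p$. The contributing indices are $0\le k\le e$ and their images under $k\mapsto r-k$. So
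$$S_r=2\sum_{k=0}^e(-1)^k\binom rk\binom{2e}{2k}^{(Q-1)/2}.$$

| Case | $e$ | $r \bmod (p-1)$ | $S_r\bmod p$ |
|---|---|---|---|
| $f$ odd, $p\equiv1\pmod4$ | 0 | $(p-1)/2$ | $2$ |
| $f$ odd, $p\equiv3\pmod4$ | 1 | $(p+1)/2$ | $2(1-\frac12)=1$ |
| $f$ even, $\varepsilon=1$ | 2 | $2$ | $2(1-\frac32+\frac38)=-\frac14$ |

Each row contradicts (3).

*Type $D$.* If $q=5$, only $k=0,2$ contribute and $S_2=2$. If $q>5$, then (4) gives $S_2\equiv2-\frac43\varepsilon$, which is $\frac23$ or $\frac{10}3$. The second value does not occur for $p=5$, since then $\varepsilon=1$. So $S_2\not\equiv0$.

*Exceptional types.* For $G_2,F_4,E_6,E_7,E_8$, the product in (4) is respectively
$$0\bmod5,\qquad 9\bmod 11,\qquad 10\bmod 11,\qquad 7\bmod 17,\qquad 4\bmod 29.$$
None of these is 2. Formula (4) applies except in two cases.

- For $G_2$ with $q=5$, only $k=0,2$ contribute, and $S_2=2$.
- For $F_4$ with $q=11$, the additional indices $k=5,7$ each contribute $-6$. So $S_2\equiv2-9-12\not\equiv0\pmod{11}$.

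*Type $A$.* Here we work modulo $p^2$. Let $0<r<p-1$. Orthogonality of characters gives
$$(q-1)W_r=\sum_{k=0}^{q-2}J_k^{\,Q},\qquad J_k=\sum_{t\ne0,1}\omega^{-k}(t)\,\omega^r(1-t)\equiv-(-1)^k\binom rk\pmod{\mathfrak p}.$$
Elements congruent modulo $\mathfrak p$ have $p$-th powers congruent modulo $\mathfrak p^2$. Also $n^Q\equiv n^p\pmod{p^2}$ for integers $n$. So (2) implies
$$T_r:=\sum_{k=0}^r(-1)^k\binom rk^p\equiv0\pmod{p^2}.$$

Let $b$ be the least positive integer with $b^{p-1}\not\equiv1\pmod{p^2}$. It is prime. Since $(p-1)^{p-1}\equiv1+p\pmod{p^2}$, some prime factor of $p-1$ has this property, so $b\le(p-1)/2$.

If $b=2$, then $T_2=2-2^p\not\equiv0\pmod{p^2}$. If $b$ is odd, take $r=b+1$, which is even and less than $p-1$. For $k\in\{0,1,r-1,r\}$, the number $\binom rk$ is a product of primes less than $b$. For $2\le k\le r-2$ it is $b$ times such a product. Subtracting $\sum_k(-1)^k\binom rk=0$ from $T_r$, we obtain
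$$T_r\equiv(b^{p-1}-1)\sum_{k=2}^{r-2}(-1)^k\binom rk=2b\,(b^{p-1}-1)\not\equiv0\pmod{p^2}.$$
This is the required contradiction. ∎

## 4. Groups with Coxeter number $Q+1$

Let $\mathbf H$ be a simple adjoint group over $\mathbb F_q$. In this section $h$ is its Coxeter number. Choose an $F$-stable Borel subgroup $\mathbf T\mathbf U$ with $\mathbf T$ an $F$-stable maximal torus. Write $H,T,U$ for the groups of fixed points.

Let $\Delta$ be the set of simple roots, and let $\tilde\alpha=\sum m_\alpha\alpha$ be the highest root, of height $h-1$. The map $F$ induces a permutation $\tau$ of $\Delta$. Parametrize the simple root subgroups so that $F(x_\alpha(c))=x_{\tau\alpha}(c^q)$.

Let $\mathbf U_i$ be the product of the root subgroups of height at least $i$. The simple root coordinates define a homomorphism $u\mapsto c(u)=(u_\alpha)_{\alpha\in\Delta}$ on $\mathbf U$, with kernel $\mathbf U_2$. By Lang's theorem it maps $U$ onto the additive group of the algebra
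$$E=\{(c_\alpha)\in\overline{\mathbb F}_q^{\,\Delta}:c_{\tau\alpha}=c_\alpha^q\}.$$
This algebra is a product of fields, one for each $\tau$-orbit. Since $\mathbf H$ is adjoint, $t\mapsto(\alpha(t))$ identifies $T$ with $E^\times$. Conjugation by $T$ acts on the coordinates by multiplication. Define a linear character of $U$ by
$$\lambda(u)=\psi\Big(\sum_{\alpha\in\Delta}u_\alpha\Big).$$

**Lemma 4.** *If $Q\ge h$, then $u^Q=1$ for all $u\in\mathbf U$. If $Q=h-1$, there is $\kappa\ne0$ such that $u^Q=x_{\tilde\alpha}\big(\kappa\,\nu(c(u))\big)$ for all $u\in\mathbf U$.*

*Proof.* Grade the Lie algebra by height. For $v\in\mathbf U_i$, the operator $\mathrm{Ad}\,v-1$ raises heights by at least $i$. Its component of degree $i$ is $\mathrm{ad}\big(\sum_{\mathrm{ht}\,\beta=i}v_\beta e_\beta\big)$, where the $e_\beta$ are root vectors. Since $\mathrm{ad}$ is injective, this component vanishes only if $v\in\mathbf U_{i+1}$.

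Now $\mathrm{Ad}(u^Q)-1=(\mathrm{Ad}\,u-1)^Q$, so $u^Q\in\mathbf U_Q$. This proves the first claim.

The component of degree $Q$ of this operator is $\big(\mathrm{ad}\sum_\Delta u_\alpha e_\alpha\big)^Q$. So if $Q=h-1$, then $u^Q=x_{\tilde\alpha}(\varphi(c(u)))$ for a polynomial $\varphi$. Equivariance under $\mathbf T$ forces $\varphi=\kappa\nu$. Finally, $\kappa\ne0$ because the order of a regular unipotent element is the least power of $p$ that is at least $h$ (Testerman [T]). In classical types one can see $\kappa\neq0$ directly, since such an element has a Jordan block of size at least $h$ on the natural module. ∎

Now assume $h=Q+1$, and put
$$K_E(d)=\sum_{c\in E,\ \nu(c)=d}\psi\Big(\sum_\alpha c_\alpha\Big).$$
For a character $\rho$ of $\mathbb F_q^\times$, the sum $\sum_d\rho(d)K_E(d)$ is a product of Gauss sums over the factor fields of $E$. By the Hasse–Davenport relation, lifting a Gauss sum to an extension of degree $e$ replaces it by $(-1)^{e-1}$ times its $e$-th power. Fourier inversion therefore gives $K_E=\pm K$.

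By Proposition 3 we can fix $d$ with $|K_E(d)|^2\notin\mathbb Q$. This sum is nonempty, so there is $a_0\in U$ with $\nu(c(a_0))=d$. Put $g=a_0^Q$. By Lemma 4, $g$ is a nontrivial element of the highest root subgroup, hence is central in $U$, and
$$R_U(g)=\{u\in U:\nu(c(u))=d\},\qquad\sum_{u\in R_U(g)}\lambda(u)=|\mathbf U_2^F|\,K_E(d).\tag{5}$$

The next proof uses the standard Mackey computation for Gelfand–Graev characters; compare [C, §8.1].

**Lemma 5.** *If $U\le Y\le C_H(g)$, then $\mathrm{Ind}_U^Y\lambda$ is irreducible.*

*Proof.* By the Bruhat decomposition, each double coset of $U$ in $Y$ contains some $n\in N_H(\mathbf T)$. Suppose $\lambda(nun^{-1})=\lambda(u)$ for all $u\in U\cap n^{-1}Un$. By Mackey's criterion it suffices to show that $n=1$.

Let $w$ be the image of $n$ in the Weyl group. It commutes with $\tau$. It fixes $\tilde\alpha$, because $n$ centralizes $g$.

Suppose $\mathrm{ht}(w\alpha)\ge2$ for some $\alpha\in\Delta$. Let $\mathbf X$ be generated by the root subgroups in the $\tau$-orbit of $\alpha$. Then $\lambda$ is nontrivial on $\mathbf X^F$ but trivial on $n\mathbf X^Fn^{-1}\le\mathbf U_2$, a contradiction. So $\mathrm{ht}(w\alpha)\le1$ for all $\alpha\in\Delta$. But
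$$\sum m_\alpha\,\mathrm{ht}(w\alpha)=\mathrm{ht}(w\tilde\alpha)=\sum m_\alpha .$$
Thus every $w\alpha$ is simple, and $w=1$. Now $n\in T=E^\times$ fixes $\lambda$. The trace form of $E$ is nondegenerate, so $n=1$. ∎

## 5. Proofs of Theorems A and B

A Sylow $p$-subgroup of $G/Z$ is isomorphic to the group $U$ of the corresponding adjoint group. If $Q\ge h$, Lemmas 2 and 4 show that $G/Z$ and $U$ are $FSZ_Q$. From now on assume $Q<h$.

### The groups $G/Z$

**Lemma 6.** *Under the hypotheses of Theorem A or B, there is a semisimple $s\in G$ such that $C_{\mathbf G}(s)$ has an $F$-stable simple component with Coxeter number $Q+1$.*

*Proof.* If $h=Q+1$, take $s=1$. This covers $G_2$ and ${}^3D_4$.

For linear, unitary and symplectic groups, write the natural module as $V_1\oplus V_2$ with $\dim V_1=Q+1$, orthogonally if there is a form. Take $s=(-1)\oplus1$. It has determinant 1 because $Q+1$ is even.

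For spin groups, write the natural module as $V_1\perp V_2$, where $\dim V_1\in\{Q+2,Q+3\}$ and $V_2$ has an orthonormal basis of even size. Then $1\oplus(-1)$ has determinant 1 and trivial spinor norm. Let $s\in G$ be a lift. The component belonging to $V_1$ has type $B_{(Q+1)/2}$ or $D_{(Q+3)/2}$.

In the remaining cases, the extended Dynkin diagram gives elements of $\mathbf G$ with the following centralizers. The order of the element is in brackets, and the required component is written first.

| $\mathbf G$ | $Q=5$ | $Q=7$ | $Q=11$ | $Q=13$ | $Q=17$ |
|---|---|---|---|---|---|
| $F_4$ | $C_3A_1$ [2] | $B_4$ [2] | | | |
| $E_6$ | $A_5A_1$ [2] | $D_5T_1$ [2] | | | |
| $E_7$ | $A_5A_2$ [3] | $A_7$ [4] | $E_6T_1$ [4] | | |
| $E_8$ | $A_5A_2A_1$ [6] | $A_7A_1$ [4] | $E_6A_2$ [3] | $D_8$ [2] | $E_7A_1$ [2] |

Each of these conjugacy classes is $F$-stable. In type $E_6$ they are the two classes of involutions, and their centralizers distinguish them. In the other types take $s$ in a split maximal torus. Then $F(s)=s^q=s^{\pm1}$ is conjugate to $s$, since the Weyl group contains $-1$. By Lang's theorem each class meets $G$. The required component is $F$-stable because it is the only one of its type. ∎

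Fix such an $s$. Since $\mathbf G$ is simply connected, $C_{\mathbf G}(s)$ is connected and reductive. Write it as a central product $\mathbf H_1\mathbf H_2$ of connected $F$-stable subgroups, where $\mathbf H_1$ is the chosen component.

Let $\mathbf H$ be the adjoint group of $\mathbf H_1$, and let $\pi:C_{\mathbf G}(s)\to\mathbf H$ be the natural map. It commutes with $F$ and kills $\mathbf H_2$, $s$ and $Z$. It maps the unipotent elements of $\mathbf H_1^F$ bijectively onto those of $H$.

Take $U$, $\lambda$ and $g$ for $H$ as in Section 4. Let $\tilde g\in\mathbf H_1^F$ be the unipotent lift of $g$, and put $\hat g=s^Q\tilde g$. By the Jordan decomposition, $C_G(\hat g)\le C_G(s)$, and $R_G(\hat g)$ consists of the elements
$$s\,a_1a_2,\qquad a_i\in\mathbf H_i^F\text{ unipotent},\quad a_1^Q=\tilde g,\quad a_2^Q=1.$$
These expressions are unique. So $\pi$ maps $R_G(\hat g)$ onto $R_H(g)$ with fibres of equal size.

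The group $Y=\pi(C_G(\hat g))$ satisfies $U\le Y\le C_H(g)$. Pull $(U,\lambda)$ back to a pair $(I,\theta)$ in $C_G(\hat g)$. By Lemma 5, $\theta$ induces irreducibly. By (5), the sum $\Sigma$ of Lemma 1 is a positive integer multiple of $K_E(d)$. Hence $G/Z$ is not $FSZ_Q$. This proves Theorem B and the equivalence of (1) and (3) in Theorem A.

### The Sylow subgroups

Let $G$ be classical, and now let $T$ and $U$ belong to the adjoint group of $\mathbf G$. For a $\tau$-stable connected subdiagram $J\subseteq\Delta$, let $U_J$ be the intersection of $U$ with the corresponding Levi subgroup. Let $E_J$ be the corresponding factor of $E$. The Levi decomposition gives a retraction $U\to U_J$ that preserves the coordinates indexed by $J$.

Suppose we have $g\in U_J$ and a subgroup $S\le C_T(g)$ such that the coordinate vectors of the elements of $R_{U_J}(g)$ form a single $S$-orbit $\Omega\subseteq E_J$. The retraction maps $R_U(g)$ onto $R_{U_J}(g)$. So the $J$-coordinates give an $S$-equivariant surjection $R_U(g)\to\Omega$, whose fibres have equal size.

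Every additive character of $E_J$ defines a linear character of $U$. By Lemma 1 with $I=C_U(g)$, it suffices to find one whose sum over $\Omega$ has irrational squared absolute value.

Unless $G=\mathrm{SU}_n(q)$ with $n$ odd, we can choose $J$ of type $A_Q$, $B_{(Q+1)/2}$, $C_{(Q+1)/2}$ or $D_{(Q+3)/2}$. Take $d$ and $g\in U_J$ as in Section 4. Let $S$ be the kernel in $T$ of the highest root of $J$. By (5), $\Omega=\{c\in E_J:\nu(c)=d\}$. This is a single $S$-orbit, and $K_{E_J}(d)$ is a character sum of the required kind.

If $G=\mathrm{SU}_n(q)$ with $n$ odd, let $J$ be the middle subdiagram of type $A_{Q+1}$. Then $U_J$ is the unitriangular subgroup of $\mathrm{SU}_{Q+2}(q)$, for the form whose Gram matrix has ones on the antidiagonal. The superdiagonal entries of $u\in U_J$ satisfy $c_{Q+2-i}=-c_i^q$. We use $c_1,\dots,c_k\in\mathbb F_{q^2}$ as coordinates, where $k=(Q+1)/2$. The $(1,Q+1)$ entry of $u^Q=1+(u-1)^Q$ is
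$$(-1)^{k-1}\nu'(c),\qquad\text{where }\nu'(c)=c_1\prod_{i=2}^kc_i^{q+1}.$$

Let $e$ be the matrix whose superdiagonal has $k$ entries $\frac12$ followed by $k$ entries $-\frac12$, with zeros elsewhere. Then $a=(1+e)(1-e)^{-1}$ lies in $U_J$ and has coordinates $(1,\dots,1)$. Put $g=a^Q=1+2e^Q$.

The nonzero off-diagonal entries of $g$ are in positions $(1,Q+1)$ and $(2,Q+2)$. An element $t\in T$ scales them by $\nu'(t)$ and $\nu'(t)^q$. So $S=\{t:\nu'(t)=1\}$ centralizes $g$, and $\Omega=\{c:\nu'(c)=1\}$ is a single $S$-orbit. On $\Omega$ we have $c_1\in\mathbb F_q$. Substituting $c_0=dc_1$ shows that
$$\sum_{c\in\Omega}\psi\Big(\mathrm{Tr}_{\mathbb F_{q^2}/\mathbb F_q}\big(\tfrac d2c_1+c_2+\dots+c_k\big)\Big)$$
is the sum $K_E(d)$ of type ${}^2A_Q$. Its squared absolute value is irrational for suitable $d$. This completes the proof of Theorem A. ∎

**Remark.** Section 5 of [K3] reports a computer calculation according to which the Sylow 7-subgroup of $\mathrm{Sp}_8(7)$ is FSZ. This conflicts with Theorem A, so we check the case directly.

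For a suitable central $g$, the equation $a^7=g^d$ reads $(c_1c_2c_3)^2c_4=d$. Let $u$ have all four coordinates equal to 1, and consider $a^7=(au)^7=g^d$ for $d=1,2$. Both $c_4$ and $c_4+1$ must be nonzero squares, so $c_4=1$. The solutions $(c_1,c_2,c_3)$ are the permutations of

- $(1,2,4)$, $(2,2,5)$, $(3,4,4)$ for $d=1$;
- $(1,1,4)$, $(1,2,5)$, $(2,3,3)$, $(3,4,5)$ for $d=2$.

The counts (1) are therefore $12\cdot7^{12}$ and $18\cdot7^{12}$, and the group is not $FSZ_7$.

## 6. Proof of Theorem C

Now $p$ is arbitrary and $Q\ge5$. Let $\mathbb K$ be a finite field of characteristic $p$. We first construct a finite algebra whose unit group is not $FSZ_Q$. We then realize that unit group as a stabilizer in the Clifford theory of a unipotent centralizer.

### A finite algebra

Let $\Gamma=\langle\xi\rangle*\langle\upsilon\rangle$ be the free product of two cyclic groups of order $Q$. Let $\Lambda$ be the subalgebra of the polynomial ring $\mathbb K\Gamma[\varpi]$ generated by $x=\xi\varpi$ and $y=\upsilon\varpi$, graded by degree in $\varpi$. The element $t=x^Q=y^Q=\varpi^Q$ is central.

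A basis of $\Lambda$ consists of the elements $t^cv$, where $c\ge0$ and $v$ is a *reduced word*. By this we mean a possibly empty alternating product of powers of $x$ and $y$, with exponents between $1$ and $Q-1$.

Since $\Gamma$ is residually finite, it has a finite quotient $\bar\Gamma$ in which distinct elements represented by positive words of length at most $Q+3$ remain distinct. We fix $\bar\Gamma$, depending only on $Q$. The image $\bar\Lambda$ of $\Lambda$ in $\mathbb K\bar\Gamma[\varpi]$ is a submodule of a free $\mathbb K[t]$-module of rank $Q|\bar\Gamma|$. So it is free of some rank $N\le Q|\bar\Gamma|$. Put
$$O=\mathbb K[t]/(t^5),\qquad A=\bar\Lambda/t^5\bar\Lambda .$$
Then $A\cong O^N$ as an $O$-module, and $\Lambda\to A$ is bijective in degrees at most $Q+3$. The algebra $A$ is local, with maximal ideal $\mathfrak m=A_{>0}$.

There are two graded homomorphisms
$$\epsilon:A\to\mathbb K[\varpi]/(\varpi^{5Q}),\quad x,y\mapsto\varpi;\qquad\qquad\delta:A\to\mathbb K[x]/(x^5),\quad x\mapsto x,\ y\mapsto0 .$$
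The first comes from the augmentation of $\mathbb K\bar\Gamma$. The second exists because $A$ agrees with the free algebra on $x,y$ in degrees at most $4<Q$.

**Lemma 7.** *If $z\in A$ and $z^Q=t$, then $\delta(z)\in\{0,x\}$.*

*Proof.* The element $z$ is nilpotent, so it has no constant term. Let $\alpha x+\beta y$ be its linear term. Comparing the coefficients of $x^{Q-1}y$ and of $t$ in $z^Q=t$ gives $\alpha^{Q-1}\beta=0$ and $\alpha^Q+\beta^Q=1$. So the linear term is $x$ or $y$.

We show that a conjugate of $z$ agrees with this linear term modulo $A_{\ge5}$. This suffices, since $\delta$ has commutative image. The two cases are symmetric, so take the linear term to be $x$.

Suppose $z\equiv x+w\pmod{A_{>d}}$, with $w$ homogeneous of degree $d\in\{2,3,4\}$. From $(\epsilon(z)-\varpi)^Q=0$ we get $\epsilon(z)\equiv\varpi\pmod{\varpi^5}$, so $\epsilon(w)=0$.

Let $x_L$ and $x_R$ denote left and right multiplication by $x$. The component of degree $Q+d-1$ of the equation $z^Q=t$ is
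$$0=\sum_{i=0}^{Q-1}x^iwx^{Q-1-i}=(x_L-x_R)^{Q-1}w .$$
As $Q+d-1\le Q+3$, we may read this equation in $\Lambda$. The basis of $\Lambda$ gives a graded decomposition
$$\Lambda=\mathbb K[x]\oplus\bigoplus_v\mathbb K[x]\,v\,\mathbb K[x],$$
where $v$ runs over the reduced words that begin and end with a power of $y$. Each summand indexed by $v$ is free of rank one over
$$\mathbb K[x_L,x_R]/(x_L^Q-x_R^Q)=\mathbb K[x_L,x_R]/\big((x_L-x_R)^Q\big).$$
On such a summand, the kernel of $(x_L-x_R)^{Q-1}$ is the image of $x_L-x_R$. Hence $w=cx^d+xw'-w'x$, with $c\in\mathbb K$ and $w'$ homogeneous of degree $d-1$.

Since $\epsilon(w)=0$, we have $c=0$. Then $(1+w')z(1+w')^{-1}\equiv x\pmod{A_{>d}}$, and this conjugate is again a $Q$-th root of $t$. Apply this step for $d=2,3,4$ in turn. ∎

Choose a linear character of $(\mathbb K[x]/(x^5))^\times$ that is trivial on $\mathbb K^\times$ and faithful on $\langle1+x\rangle$. Let $\eta$ be its pullback to $A^\times$ along $\delta$, and put $\zeta=\eta(1+x)$. The order of $\zeta$ is a power of $p$ and is at least 5, so $\zeta+\bar\zeta\notin\mathbb Q$. Consequently
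$$|n_0+n_1\zeta|^2\notin\mathbb Q\quad\text{for all positive integers }n_0,n_1.\tag{6}$$

By Lemma 7, the values of $\eta$ on the $Q$-th roots of $1+t$ are exactly $\eta(1+y)=1$ and $\eta(1+x)=\zeta$. By Lemma 1, the finite $p$-group $1+\mathfrak m$ is therefore not $FSZ_Q$.

### A unipotent centralizer

Let $M=M_1\oplus M_2\oplus M_3$, where $M_i=(\mathbb K[t]/(t^{5i}))^N$. Then $\dim_{\mathbb K}M=30N$. Let $g\in\mathrm{GL}_{\mathbb K}(M)$ be multiplication by $1+t$, and let $C=\mathrm{Aut}_{\mathbb K[t]}(M)$ be its centralizer. The next proof uses the familiar device of realizing an algebra as the endomorphism ring of a quiver representation.

**Lemma 8.** *There are a $p$-subgroup $P\le C$ containing $g$ and a linear character $\theta$ of $I=\mathbb K^\times\times P$, trivial on the scalars $\mathbb K^\times$, such that:*

(a) *$\mathrm{Ind}_{Y\cap I}^Y\theta$ is irreducible whenever $P\le Y\le C$;*

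(b) *the set of values of $\theta$ on $R_C(g)\cap I=R_P(g)$ is $\{1,\zeta\}$.*

*Proof.* An endomorphism of the $\mathbb K[t]$-module $M$ has blocks $t^{5\max(i-j,0)}\phi_{ij}:M_j\to M_i$. Here $\phi_{ij}$ is an arbitrary $N\times N$ matrix over $\mathbb K[t]/(t^{5\min(i,j)})$. In the $(i,j)$ block of a product, the term passing through $M_k$ acquires an extra factor divisible by $t^5$, unless $k$ lies between $i$ and $j$ inclusive.

Retaining only the $\phi_{ij}\bmod t^5$ with $|i-j|\le1$ therefore defines a quotient ring, in which the off-diagonal blocks form an ideal of square zero. The kernel of the quotient map is nilpotent. On unit groups we obtain a surjection
$$C\to W\rtimes L,\qquad L=\mathrm{GL}_N(O)^3,\qquad W=\bigoplus_{|i-j|=1}\mathrm{Mat}_N(O),$$
whose kernel is a $p$-group. The group $L$ acts on $W$ by $w_{ij}\mapsto l_iw_{ij}l_j^{-1}$.

Identify $O^N$ with $A$, and let $r_x,r_y\in\mathrm{Mat}_N(O)$ be right multiplication by $x$ and $y$. Let $\Psi$ be an additive character of $O$ that is nontrivial on $\mathbb Kt^4$. The pairing $(b,w)\mapsto\Psi(\mathrm{tr}\,bw)$ on $\mathrm{Mat}_N(O)$ is nondegenerate. Define a character of $W$ by
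$$\lambda(w)=\Psi\big(\mathrm{tr}(w_{12}+w_{23}+r_xw_{21}+r_yw_{32})\big).$$
An element of $L$ fixes $\lambda$ exactly when $l_1=l_2=l_3$ and this matrix commutes with $r_x$ and $r_y$. Such matrices are the left multiplications by units of $A$. So the stabilizer of $\lambda$ in $W\rtimes L$ is $W\rtimes A^\times$.

Let $I$ and $P$ be the preimages in $C$ of $W\rtimes A^\times$ and $W\rtimes(1+\mathfrak m)$. Let $\theta$ be the inflation of the linear character $wl\mapsto\lambda(w)\eta(l)$. Clifford's theorem gives (a).

For (b), note that $(1+z)^Q=1+t$ means $z^Q=t$. A Jordan block of $z$ of size $Qc+r$, with $0<r<Q$, gives $z^Q$ a block of size $c+1$ and, if $c>0$, one of size $c$. All Jordan blocks of $t$, on $M$ or on $O^N$, have size divisible by 5. So on either module all blocks of $z$ have size divisible by $Q$, and the Jordan type of $z$ is determined by that of $t$.

Any two roots of $t$ are thus conjugate, necessarily by an element commuting with $t$. Since left multiplication by $x$ is a root of $t$ on $O^N$, we also get $Q\mid N$. So $t$ has a root on each $M_i$.

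It follows that $R_C(g)$ is a single conjugacy class of $C$ and contains a block diagonal element. Likewise $R_L(1+t)$ is a single class of $L$. The image of $R_C(g)$ in $W\rtimes L$ is therefore
$$\{wlw^{-1}:w\in W,\ l\in L,\ l^Q=1+t\}.$$
Such an element lies in $W\rtimes A^\times$ exactly when $l\in A^\times$, and the value of $\theta$ on it is then $\eta(l)$. These values are exactly $1$ and $\zeta$. ∎

### Classical groups

Let $G$ be classical, with natural module $V$ over $\mathbb F_{q_0}$. Here $q_0=q^2$ in the unitary case and $q_0=q$ otherwise. Choose $\ell_0(Q)$ so that rank at least $\ell_0(Q)$ forces the Witt index of $V$ (the dimension, in the linear case) to exceed $90Q|\bar\Gamma|$.

*Sylow subgroups.* Take $\mathbb K=\mathbb F_{q_0}$. By a Levi decomposition, a Sylow $p$-subgroup $U$ of $G$ retracts onto a copy $U'$ of the unitriangular group of degree $30N$ over $\mathbb K$. Choose a basis of $M$ in which $P\le U'$.

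The retraction maps $C_U(g)$ onto $Y=C\cap U'$, which contains $P$. It maps $R_U(g)$ onto $R_Y(g)$. Pull $(Y\cap I,\theta)$ back to $C_U(g)$. By Lemma 8, the induced character is irreducible, and the sum $\Sigma$ of Lemma 1 is $n_0+n_1\zeta$ with $n_0,n_1>0$. By (6), $U$ is not $FSZ_Q$.

*The groups $G/Z$.* Take $\mathbb K=\mathbb F_{q_0^3}$, so that $M$ has dimension $90N$ over $\mathbb F_{q_0}$. Write $V=M\oplus M'\oplus V_0$, where $M$ and $M'$ are dual totally singular subspaces and $V_0=(M\oplus M')^\perp$. In the linear case take $M'=0$ and let $V_0$ be any complement.

The group $G$ contains $\mathrm{SL}_{\mathbb F_{q_0}}(M)$, acting naturally on $M$ and trivially on $V_0$. It acts on $M'$ by the dual representation, twisted by the field involution in the unitary case. We regard $P$, $g$ and $R_C(g)$, which consist of unipotent elements, as lying in this subgroup.

Let $\mu\in\mathbb K^\times$ have order $q_0^2+q_0+1$. It has norm 1 and generates $\mathbb K$ over $\mathbb F_{q_0}$. Multiplication by $\mu$ on $M$ thus defines a semisimple element $s\in G$ commuting with $g$.

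The eigenvalues of $s$ on $M$ are the conjugates of $\mu$. On $M'$ they are the conjugates of $\mu^n$, where $n=-q$ in the unitary case and $n=-1$ otherwise. These two sets are disjoint, since $n^3\not\equiv1\pmod{q_0^2+q_0+1}$. Hence $C_G(s)$ preserves $M$ and acts $\mathbb K$-linearly on it.

Put $\hat g=s^Qg$. Restriction to $M$ gives a homomorphism $\pi:C_G(\hat g)\to C$. Its image $Y$ contains $P$, and $\pi(Z)$ consists of scalars. The roots of $\hat g$ are the elements $sa$, with $a\in C_G(s)$ and $a^Q=g$. Therefore $\pi(R_G(\hat g))=\mu R_C(g)$.

Pull $(Y\cap I,\theta)$ back along $\pi$. Since $\theta$ is trivial on scalars, Lemma 8 again gives an irreducible induced character and a sum $\Sigma=n_0+n_1\zeta$ with $n_0,n_1>0$. By (6) and Lemma 1, $G/Z$ is not $FSZ_Q$. This proves Theorem C. ∎
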